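# Fuzzy simultaneous congruences with harmonic moduli in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ moduli forming a divisibility chain and an interval of allowed remainders for each, we seek the least integer $s\ge s_0$ all of whose remainders are allowed. Deppert, Jansen and Klein decide feasibility in time $O(n^2)$ and find the least solution in time $O(n^3)$. We solve both problems in time $O(n\log^3 n)$ on the word RAM, and also in time near-linear in the bit length of the input. With arithmetic operations alone we need $O(nk\log(2n/k))=O(n^2)$ steps, where $k$ is the number of distinct moduli. This bound extends to linear objectives and to response times with release jitter. We prove that it is optimal, for all $n$ and $k$, among algorithms built from linear operations, floors and comparisons.

## 1. Introduction

An instance of *Fuzzy Simultaneous Congruences* (FSC) consists of positive integers $a_1,\dots,a_n$ and integers $b_i\le B_i$. An integer $s$ is a *solution* if, for every $i$, it is congruent modulo $a_i$ to an element of $[b_i,B_i]$. Equivalently, there are integers $x_i$ with
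$$b_i\le s+a_ix_i\le B_i\qquad(i=1,\dots,n).\tag{1}$$
The *least solution problem* asks for the least solution $s\ge s_0$, for a given $s_0$, or a report that there is none. It also decides whether a given interval contains a solution.

The moduli are *harmonic* if their distinct values $m_1<\dots<m_k$ satisfy $m_1\mid m_2\mid\dots\mid m_k$. We assume this except in Section 6. Put $m_0=1$. Index $i$ has *level* $j$ if $a_i=m_j$, and $n_j$ is the number of indices of level $j$. Logarithms are binary, $n\ge2$, and $[P]$ is the indicator of a statement $P$.

### Previous results

Deppert, Jansen and Klein [1] introduced FSC and showed that it is NP-hard for general moduli. For harmonic moduli they decide feasibility with $O(n^2)$ arithmetic operations and find the least solution with $O(\min\{n^3,n^2\log m_k\})$. I know of no later improvement of either bound.

Two related harmonic problems have been studied.

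- Linear optimization over the mixing set, which is (1) without the upper bounds, takes $O(n^2)$ operations (Conforti and Zambelli [2]; see also [3]).
- Worst-case response times with release jitter take $O(n^2\log m_k)$ operations (Deppert and Jansen [3]). This bound is not strongly polynomial.

### New results

All our algorithms are deterministic. The *word RAM* has unit-cost addition, subtraction, multiplication, integer division, comparison, shifts and bitwise Boolean operations on $w$-bit words. A word can hold a memory address, so $w\ge\log n$.

**Theorem 1.** The least solution problem for harmonic FSC can be solved

- **(a)** in time $O(n\log^3 n)$ on the word RAM, for every word length such that each input number fits in a word;
- **(b)** in time $O(L\log^2L)$ with words of only $\Theta(\log L)$ bits, where $L$ is the total binary length of the input.

Part (b) shows that the bit complexity is $L\cdot\operatorname{polylog}L$, so the gain does not rely on long words. The next theorem uses only the *arithmetic operations* $+$, $-$, $\times$, integer division and comparison, on numbers of polynomial length.

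**Theorem 2.** For harmonic moduli, $O(nk\log(2n/k))=O(n^2)$ arithmetic operations suffice to

- **(a)** solve the least solution problem, or find an integer satisfying as many constraints as possible;
- **(b)** minimize any linear function of $(s,x)\in\mathbb Z_{\ge0}\times\mathbb Z^n$, with integer coefficients, subject to (1);
- **(c)** compute the response time $\min\{t\in\mathbb Z_{\ge0}: t\ge C+\sum_iC_i\lceil (t+J_i)/a_i\rceil\}$, for nonnegative integers $C,C_i,J_i$ with $\sum_i C_i/a_i<1$.

For the lower bound, define a *floor tree* as a computation tree with two kinds of inner nodes. A floor node computes $\lfloor\lambda\rfloor$ and has one child. A test node branches on whether $\lambda\ge0$. In both cases $\lambda$ is any real affine function of the inputs and of the floors computed earlier on the path. Leaves carry the answer.

For FSC the moduli are fixed, the tree may depend on them arbitrarily, and the inputs are the $b_i$ and $B_i$. The feasibility tests of [1] and of Theorem 2(a) are floor trees.

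**Theorem 3.** There is an absolute constant $c>0$ with the following property. For all $n\ge4$ and $1\le k\le n$ there are $n$ powers of two, with exactly $k$ distinct values, such that every floor tree deciding FSC for these moduli has depth at least $c\,nk\log(2n/k)$.

So the complexity in this model is exactly $\Theta(nk\log(2n/k))$. The model excludes bitwise operations and products of two input-dependent numbers. Theorem 1(a) uses bitwise operations, and Theorem 3 shows that some operation outside the model is needed to beat $n^2$.

| Harmonic problem | Previous bound | Arithmetic only | Word RAM |
|---|---|---|---|
| Feasibility | $O(n^2)$ [1] | $O(nk\log(2n/k))$ | $O(n\log^3n)$ |
| Least solution | $O(\min\{n^3,n^2\log m_k\})$ [1] | $O(nk\log(2n/k))$ | $O(n\log^3n)$ |
| Response time with jitter | $O(n^2\log m_k)$ [3] | $O(nk\log(2n/k))$ | |

Finally, Section 6 shows that a single modulus outside the chain makes FSC NP-hard.

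## 2. A radix-sort algorithm

As in [1], we project interval endpoints to the smaller moduli. The new point is that the projections need not be computed. Their order suffices, and a least-significant-digit radix sort produces all these orders while reading one digit per level.

### Marks

Delete every constraint with $B_i-b_i+1\ge a_i$, since it always holds. If none remains, return $s_0$. Otherwise define the levels from the remaining constraints, so that $q_j:=m_j/m_{j-1}\ge2$ for all $j$. Write $s=s_0+y$ and put
$$l_i=(b_i-s_0)\bmod a_i,\qquad r_i=(B_i+1-s_0)\bmod a_i .$$
Then $l_i\ne r_i$. For $0\le y<a_i$, the indicator that constraint $i$ holds is
$$[l_i\le y]-[r_i\le y]+[l_i>r_i].\tag{2}$$
Let $F_j$ be the set of $y\ge0$ that satisfy all constraints of level at most $j$. It has period $m_j$, and we want $\min F_k$.

Constraint $i$ contributes two *marks* of its level: $l_i$ with sign $+1$ and $r_i$ with sign $-1$. We add a *zero mark* of value $0$, level $k$ and sign $0$. Marks are distinct objects even if their values agree. The $j$th digit of a mark $x$ is $d_j(x)=\lfloor x/m_{j-1}\rfloor\bmod q_j$, so
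$$x\bmod m_j=d_j(x)\,m_{j-1}+(x\bmod m_{j-1}).\tag{3}$$

Fix sets of marks $X_0=X_1\supseteq X_2\supseteq\dots\supseteq X_k$ such that $X_j$ contains every mark of level at least $j$. The two implementations in Section 3 choose them differently. Let $N_j=|X_j|$.

Order $X_0$ arbitrarily, with the zero mark first. Write $\operatorname{pos}_j(x)\in[0,N_j)$ for the position of $x$ in $X_j$. For $j\ge1$, order $X_j$ by the distinct keys
$$K_j(x)=d_j(x)N_{j-1}+\operatorname{pos}_{j-1}(x).$$
By (3) and induction, $X_j$ is sorted by residue modulo $m_j$, with the zero mark first. Let $K_{j,0}<\dots<K_{j,N_j-1}$ be the sorted keys, and set $K_{j,N_j}=q_jN_{j-1}$.

### Cells

Let $0=e_{j,0}\le\dots\le e_{j,N_j-1}$ be the residues of $X_j$ modulo $m_j$, and extend the sequence by $e_{j,p+N_j}=e_{j,p}+m_j$. The *cells* $C_{j,p}=[e_{j,p},e_{j,p+1})$, for $p\ge0$, partition $\mathbb Z_{\ge0}$ from left to right. Some may be empty.

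By (3), $e_{j,p}=e_{j-1,K_{j,p}}$ for $0\le p\le N_j$. Therefore
$$C_{j,p}=\bigcup_{K_{j,p}\le t<K_{j,p+1}}C_{j-1,t}\qquad(0\le p<N_j).\tag{4}$$

Call $C_{j,p}$ *live* if it meets $F_j$. Liveness has period $N_j$ in $p$. If $F_j\neq\emptyset$, let $\operatorname{next}_j(x)$ be the least $p\ge\operatorname{pos}_j(x)$ for which $C_{j,p}$ is live. It is less than $2N_j$. At level $0$ the only nonempty cell of the first period is $C_{0,N_0-1}=\{0\}$, so $\operatorname{next}_0(x)=N_0-1$.

### The algorithm

For $j=1,\dots,k$, perform the following round.

1. Sort $X_j$ by $K_j$.
2. For the mark $x$ in position $p$, store $t_{j,p}=d_j(x)N_{j-1}+\operatorname{next}_{j-1}(x)$.
3. Let $\sigma_p$ be the sum of the signs of the level-$j$ marks in positions at most $p$, plus the number of level-$j$ constraints with $l_i>r_i$. Declare $p$ live if $t_{j,p}<K_{j,p+1}$ and $\sigma_p=n_j$.
4. If no position is live, report infeasibility. Otherwise compute $\operatorname{next}_j$.

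Then let $p_k$ be the first live position of level $k$. For $j=k,\dots,1$ write
$$t_{j,p_j}=\delta_jN_{j-1}+p_{j-1},\qquad 0\le p_{j-1}<N_{j-1}.$$
Return $s_0+\sum_j\delta_jm_{j-1}$.

**Lemma 4.** The algorithm is correct.

*Proof.* Assume that $\operatorname{next}_{j-1}$ is correct. By periodicity, $t_{j,p}$ is the least $t\ge K_{j,p}$ for which $C_{j-1,t}$ is live. By (4), $C_{j,p}$ meets $F_{j-1}$ exactly when $t_{j,p}<K_{j,p+1}$.

For any $y\in C_{j,p}$, the marks with residue at most $y$ are exactly those in positions at most $p$. By (2), $y$ satisfies exactly $\sigma_p$ constraints of level $j$. So step 3 identifies the live cells, and step 4 is correct.

All points of a live cell satisfy the level-$j$ constraints. Hence, if $C_{j,p_j}$ is live, so is $C_{j-1,p_{j-1}}$, and
$$\min(C_{j,p_j}\cap F_j)=\min(C_{j-1,t_{j,p_j}}\cap F_{j-1})=\delta_jm_{j-1}+\min(C_{j-1,p_{j-1}}\cap F_{j-1}).$$
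For $j=k$ the left side is $\min F_k$. At level $0$ the minimum is $0$. ∎

Round $j$ handles only numbers of $O(\log q_j+\log n)$ bits, and $\sum_j\log q_j=\log m_k$. Both running times come from this observation.

## 3. Proof of Theorem 1

### 3.1 Part (b)

Let $X_j$ consist of the marks of level at least $j$. Integers of $\ell$ bits can be multiplied in time $O(\ell\log\ell)$ [4], and hence divided within the same bound by Newton iteration.

Sort the moduli, first by length and then lexicographically. Reduce $s_0$ successively modulo $m_k,\dots,m_1$, and compute the marks and the $q_j$. This takes time $O(L\log L)$.

Consider a mark of level $h$, and let $\ell\ge h$ be the bit length of $m_h$. Build a balanced product tree over $q_1,\dots,q_h$ and split the mark down the tree by division with remainder. This gives its digits $d_1,\dots,d_h$ in time $O(\ell\log^2\ell)$. The lengths $\ell$ sum to $O(L)$ over all marks, so all digits cost $O(L\log^2L)$.

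Round $j$ makes $O(N_j\log n)$ comparisons, additions and multiplications by one-word numbers. Its operands occupy $O(\log q_j)$ words. Since
$$\sum_jN_j\log q_j=\sum_{x}\log m_{\operatorname{level}(x)}=O(L),$$
all rounds take time $O(L\log L)$. So does forming the answer, if we add its terms in order of increasing $j$. ∎

### 3.2 Packed vectors

For part (a), add dummy marks of value $0$, level $k$ and sign $0$ until the number of marks is a power of two $N=\Theta(n)$. Let every $X_j$ contain all marks. With constant overhead we may simulate words of $W=Cw$ bits, for a sufficiently large constant $C$.

Let $\log N+2\le\beta\le W/4$. A *$\beta$-vector* is a sequence of $N$ integers in $[0,2^\beta)$, stored in order in fields of $4\beta$ bits. Each word holds $p$ fields, where $p$ is the largest power of two not exceeding $\min\{N,W/(4\beta)\}$. The vector occupies
$$\operatorname{size}(\beta)=N/p=O(1+n\beta/w)$$
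words.

The next lemma collects standard techniques, including packed sorting as in Albers and Hagerup [5] and division by a reciprocal as in Granlund and Montgomery [6]. Results of operations are assumed to lie in $[0,2^\beta)$.

**Lemma 5.**

1. The following take time $O(\operatorname{size}(\beta))$: filling a vector with a constant; componentwise addition, subtraction, comparison, selection and bitwise operations; multiplication or division with remainder by a common integer $1\le q<2^\beta$; and moving all entries by a common number of positions.
2. Prefix sums and suffix minima take time $O(\operatorname{size}(\beta)\log n)$. Sorting takes time $O(\operatorname{size}(\beta)\log^2n)$.
3. Conversion between $\beta$-vectors and $\beta'$-vectors takes time $O((\operatorname{size}(\beta)+\operatorname{size}(\beta'))\log n)$.

*Proof.* Let $f=4\beta$.

(1) The word $(2^{pf}-1)/(2^f-1)$ has a one in each field. Its multiples give constant vectors and masks. Addition, subtraction and multiplication by $q$ cause no carries between fields. Bit $\beta$ of $2^\beta+x-y$ equals $[x\ge y]$. Multiplying a 0/1 vector by $2^\beta-1$ gives a selection mask.

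For division put $\rho=\lceil2^{2\beta}/q\rceil$. If $x<2^\beta$, then $x\rho<2^{3\beta}$ and $0\le x\rho/2^{2\beta}-x/q<1/q$. So $\lfloor x/q\rfloor=\lfloor x\rho/2^{2\beta}\rfloor$, which takes one multiplication, one shift and one mask per word. In a move, each output word is assembled from at most two input words.

(2) Prefix sums and suffix minima take $\log N$ rounds, with moves by $1,2,4,\dots$ positions. In particular we obtain the index vector $(0,\dots,N-1)$. Batcher's bitonic sorting network [7] has $O(\log^2N)$ stages. A stage compares positions $i$ and $i\oplus2^t$, for a fixed $t$, in a direction determined by a fixed bit of $i$. Using the index vector, this is a constant number of operations from (1).

(3) Suppose $f<f'=4\beta'$, and let the wider format have $p'$ fields per word. Then $p'\mid p$. Cut each word into chunks of $p'$ fields. In each chunk, for $t=\log p'-1,\dots,0$, shift left by $2^t(f'-f)$ bits those fields whose index has bit $t$ set.

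Before step $t$, the fields form blocks of $2^{t+1}$ adjacent fields that start at multiples of $2^{t+1}f'$. The required mask is therefore periodic and is computed in constant time as in (1). At the end, field $i$ starts at bit $if'$. Narrowing reverses these steps. ∎

### 3.3 Part (a)

Sorting the moduli and computing the marks takes time $O(n\log n)$.

For $1\le Q\le m_k$, let $\lambda$ be the least multiple of $\lceil w/n\rceil$ with $Q<2^\lambda$, and put $\beta(Q)=\lambda+10\log N=O(w)$. Binary search finds it in time $O(\log n)$. We have
$$\operatorname{size}(\beta(Q))=O\Big(1+\frac nw(\log Q+\log n)\Big).$$
Also $k\le n$ and $k\le\log m_k<w$. So whenever $h\le k$ and $Q_1\cdots Q_h\le m_k$,
$$\sum_{i=1}^h\operatorname{size}(\beta(Q_i))=O\Big(k+\frac nw(w+k\log n)\Big)=O(n\log n).\tag{5}$$

**Digits.** Take a balanced binary tree over the levels. The node for levels $i+1,\dots,j$ holds the $\beta(m_j/m_i)$-vector with entries $\lfloor x/m_i\rfloor\bmod(m_j/m_i)$, one for each mark $x$. The root holds the marks themselves.

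If a node is split at level $h$, one division with remainder by $m_h/m_i$ and two conversions produce its children. The leaves hold the digit vectors. By (5) and Lemma 5, each depth of the tree costs $O(n\log^2n)$. There are $O(\log n)$ depths.

**Rounds.** Between rounds, keep the positions, next-values, levels, encoded signs and indices of the marks as $\beta(1)$-vectors in the order of $X_0$. In round $j$, convert them to $\beta(q_j)$-vectors and concatenate, for each mark, the record
$$\big(d_j(x),\ \operatorname{pos}_{j-1}(x),\ \operatorname{next}_{j-1}(x),\ \text{level},\ \text{sign},\ \text{index}\big),$$
most significant component first. A record fits in $\beta(q_j)$ bits.

- Step 1 sorts these records.
- Step 2 is componentwise.
- Step 3 uses two prefix sums, one for each sign, and one move to align $K_{j,p+1}$ with position $p$.
- Step 4 takes suffix minima of the vector with entry $p$ at live positions and $2N$ elsewhere. If the first resulting entry is $2N$, no position is live. Otherwise we replace each remaining $2N$ by $N$ plus that first entry.

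A second sort, by index, returns the new positions and next-values to the order of $X_0$. Round $j$ thus costs $O(\operatorname{size}(\beta(q_j))\log^2n)$. By (5), all rounds cost $O(n\log^3n)$. The answer is read from the stored vectors $(t_{j,p})_p$ in time $O(k)$. ∎

## 4. Proof of Theorem 2

We prove a more general statement.

**Proposition 6.** Let
$$f(s)=c_0s+\sum_{i=1}^nc_i\Big\lfloor\frac{s-z_i}{a_i}\Big\rfloor ,$$
where the $a_i$ are harmonic and the $c_i,z_i$ are integers of any sign. Let $S=[s_0,s_1)$ be a nonempty integer interval and let $\theta\in\mathbb Z$. With $O(nk\log(2n/k))$ arithmetic operations one can compute $\min_Sf$, and the least $s\in S$ with $f(s)\le\theta$ if there is one.

*Proof.* Add a level $k+1$ consisting of two terms with coefficient $0$ and offsets $s_0,s_1$. Its modulus $m_{k+1}$ is a proper multiple of $m_k$ that exceeds $s_1-s_0$.

Let $g_j$ be the sum of the terms of level $j$, and let $Z_j$ be the union of the classes $z_i+m_j\mathbb Z$ of that level. A *$j$-block* is an interval $[x,x')$ between consecutive points of $Z_j$. Then $g_j$ is constant on each $j$-block, and $S$ is a $(k+1)$-block. Sort the offsets of each level modulo $m_j$ and form prefix sums of their coefficients. After that, $O(\log 2n_j)$ operations suffice to locate an integer in $Z_j$ and to evaluate $g_j$ there.

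Put $f_0(s)=c_0s$, $f_j=f_{j-1}+g_j$ and $\mu_j(I)=\min_If_j$. Then
$$f_j(s+m_j)=f_j(s)+D_j,\qquad D_0=c_0,\quad D_j=\frac{m_j}{m_{j-1}}D_{j-1}+\sum_{a_i=m_j}c_i .$$

**Runs of blocks.** Number the $j$-blocks consecutively, let $\rho\le n_j$ be their number per period, and let $M(r)$ be $\mu_j$ of block $r$. Then $M(r+\rho)=M(r)+D_j$. Once $M$ is known on one period, build a balanced tree of minima over two periods. For any window of at most $\rho$ consecutive blocks, it gives the minimum and the first block with $M\le\theta'$ in $O(\log2n_j)$ operations, for any threshold $\theta'$.

The same bound holds for a longer run of blocks. Its minimum is attained among the first $\rho$ blocks if $D_j\ge0$, and among the last $\rho$ otherwise. Suppose the run contains a block with $M\le\theta'$, but its first $\rho$ blocks have minimum $\nu>\theta'$. Then $D_j<0$, and the first such block lies in the window $\lceil(\nu-\theta')/|D_j|\rceil$ periods later.

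**Arms.** For $0\le t<h\le k+1$ and $x\in Z_h$, let $x^-<x<x^+$ be the neighbours of $x$ in $Z_{t+1}\cup\dots\cup Z_h$. The intervals
$$I^+(x,h,t)=[x,x^+),\qquad I^-(x,h,t)=[x^-,x)$$
are the *$t$-arms*. Adding $m_h$ to $x$ translates an arm and adds $(m_h/m_t)D_t$ to its value under $\mu_t$. So it suffices to tabulate the arms with $0\le x<m_h$, of which there are $O(n)$ for each $t$.

For each such $(x,h)$ we find the neighbours for $t=h-1,\dots,0$ by one search in each $Z_{t+1}$. With each neighbour we record a level in which it was found.

Let $t\ge1$, and let $I=[u,v)$ be a $t$-arm defined by $(x,h)$. Then $u\in Z_{h'}$ and $v\in Z_{h''}$ for known levels $h',h''\in(t,h]$. No point of $Z_{t+1}\cup\dots\cup Z_h$ lies strictly between $u$ and $v$. There are two cases.

- No point of $Z_t$ lies strictly between $u$ and $v$. Then $I$ is also a $(t-1)$-arm of $(x,h)$, and $g_t$ is constant on it.
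- Otherwise let $u'\le v'$ be the first and last such points. Then $[u,u')=I^+(u,h',t-1)$ and $[v',v)=I^-(v,h'',t-1)$, and $g_t$ is constant on each. The remaining part $[u',v')$ is a possibly empty run of $t$-blocks.

Moreover, every $t$-block is a $(t-1)$-arm, namely $I^+(x,t,t-1)$ for its left endpoint $x$.

**The minimum.** We tabulate $\mu_t$ on the $t$-arms for $t=0,\dots,k$. For $t=0$ the function is linear and each value is immediate. For $t\ge1$, the previous table and $g_t$ give $\mu_t$ on the $t$-blocks, and we build their tree of minima. The decomposition above then evaluates each $t$-arm in $O(\log2n_t)$ operations.

Finally, $\min_Sf=\mu_k(I^+(s_0,k+1,k))$. By concavity of the logarithm, the total cost is
$$O\Big(n\sum_{t=1}^k\log 2n_t\Big)=O(nk\log(2n/k)).$$

**The first point.** Suppose $\min_Sf\le\theta$. Maintain a $t$-arm $I$ and a threshold $\theta'$ such that the answer is the first $s\in I$ with $f_t(s)\le\theta'$. Start with $t=k$, $I=S$ and $\theta'=\theta$.

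Decompose $I$ and select its first part with $\mu_t\le\theta'$. If that part is a run, select its first block with this property. We now have a $(t-1)$-arm on which $g_t$ is constant. Subtract that constant from $\theta'$ and continue. At $t=0$, solve one linear inequality. The descent costs $O(\sum_t\log2n_t)$ operations.

All numbers used are positions or block numbers of polynomial length, or are formed from values of the $f_j$ and $g_j$ at such positions. So they have polynomial length. ∎

**Proof of Theorem 2(a).** Put $B_i'=\min\{B_i,b_i+a_i-1\}$. The number of constraints violated by $s$ is
$$V(s)=\sum_i\Big(1-\Big\lfloor\frac{s-b_i}{a_i}\Big\rfloor+\Big\lfloor\frac{s-B_i'-1}{a_i}\Big\rfloor\Big).$$
Apply Proposition 6 to $V-n$ on $[s_0,s_0+m_k)$, with $m_{k+1}=2m_k$. The threshold $-n$ gives the least solution. Using the minimum as the threshold gives an integer with the fewest violations.

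Here $c_0=0$, all coefficients are $0$ or $\pm1$, and all $D_j$ vanish. Every multiplication or division is therefore by a number determined by the moduli and by earlier comparisons. Table addresses are determined in the same way. So this feasibility test is a floor tree.

**(b).** Let the objective be $c_0s+\sum_ic_ix_i$. For a solution $s$, an optimal $x_i$ is $-\lfloor(s-b_i)/a_i\rfloor$ if $c_i\ge0$, and $-\lfloor(s-B_i-1)/a_i\rfloor-1$ otherwise. Substituting gives a function $\varphi(s)$ of the form in Proposition 6, up to a constant.

The difference $\varphi(s+m_k)-\varphi(s)$ is constant. If it is negative, a feasible instance is unbounded. Otherwise we may restrict to $[0,m_k)$, where $\varphi$ varies by less than $\Lambda=1+m_k\sum_{i\ge0}|c_i|$. Minimize $\varphi+\Lambda V$ there.

**(c).** Use $f(t)=-t+\sum_iC_i\lfloor(t+J_i+a_i-1)/a_i\rfloor$ and $\theta=-C$. Since $1-\sum_iC_i/a_i\ge1/m_k$, the answer is at most $m_k(C+\sum_iC_i(J_i+1))$. This supplies the interval $S$. ∎

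## 5. Proof of Theorem 3

We first remove the floors by restricting the inputs to an arithmetic progression, in the spirit of Just, Meyer auf der Heide and Wigderson [8]. We then apply a nonconvex version of the face-counting argument of Yao and Rivest [9].

Call $\Phi:\mathbb R^\nu\to\{0,1\}$ an *order function* if $\Phi(z)$ depends only on the signs of the differences of the coordinates of $z$.

Call a linear subspace $F$ of codimension $N\ge1$ *critical* for $\Phi$ if it is the common zero set of linear forms $\ell_1,\dots,\ell_N$ with the following property. On some open set $U\subseteq(0,1)^\nu$ that meets $F$,
$$\Phi=P([\ell_1>0],\dots,[\ell_N>0])\quad\text{almost everywhere},$$
where $P$ is a multilinear real polynomial of degree exactly $N$.

**Proposition 7.** If an order function $\Phi$ has more than $4^T$ critical subspaces, then for some $H_0$ no floor tree of depth at most $T$ computes $\Phi$ on $\{1,\dots,H_0\}^\nu$.

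*Proof.* Suppose that such trees exist for every $H_0$.

**Step 1: removing floors.** Fix $M\ge1$. Put $Q=(2\nu M)^{\nu2^T}$ and take a tree for $H_0=QM$. It has at most $2^T$ floor nodes. Write the value computed at floor node $v$ as
$$y_v=\Big\lfloor\gamma_v+A_v\cdot z+\sum_uB_{vu}y_u\Big\rfloor,$$
where $u$ ranges over the floor nodes above $v$.

For $q\in\{0,\dots,Q\}$ define integer vectors recursively by
$$W_v(q)=\Big\lfloor qA_v+\sum_uB_{vu}W_u(q)\Big\rfloor,$$
rounding each coordinate. This discards at most $\nu2^T$ fractional parts. Divide $[0,1)$ into $2\nu M$ equal half-open intervals. By the pigeonhole principle, there are $q'>q''$ for which corresponding fractional parts always lie in the same interval. Put $q=q'-q''$ and $W_v=W_v(q')-W_v(q'')$. Then
$$qA_v+\sum_uB_{vu}W_u=W_v+\varepsilon_v,\qquad\|\varepsilon_v\|_\infty<\frac1{2\nu M}.$$

For $z\in\{1,\dots,M\}^\nu$, simulate the tree on $qz$. Maintain $y_u=W_u\cdot z+e_u$, where the integer $e_u$ is determined by the tests made so far. A test node then tests an affine function of $z$. At a floor node,
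$$y_v=W_v\cdot z+\lfloor\eta+\varepsilon_v\cdot z\rfloor,\qquad\eta=\gamma_v+\sum_uB_{vu}e_u .$$
Here $\eta$ is known and $|\varepsilon_v\cdot z|<1/2$. With $e=\lfloor\eta+1/2\rfloor$, the remaining floor equals $e$ if $\eta+\varepsilon_v\cdot z\ge e$, and $e-1$ otherwise. So one test replaces the floor node.

Since $\Phi(qz)=\Phi(z)$, we obtain a tree without floors, of depth at most $T$, that computes $\Phi$ on $\{1,\dots,M\}^\nu$.

**Step 2: passing to real inputs.** Rescale this tree to the grid $\frac1M\{1,\dots,M\}^\nu$. Remove identically zero tests. Normalize the coefficient vector of every other test, including its constant term, to length one. Along a subsequence $M\to\infty$, the labelled shape of the tree is fixed and all coefficients converge.

Let $z\in(0,1)^\nu$ have distinct coordinates, and suppose that no limit test vanishes at $z$. For large $M$ in the subsequence, the grid point $\lceil Mz\rceil/M$ has the same value of $\Phi$ as $z$. It also follows the path that $z$ follows in the limit tree. So the limit tree computes $\Phi$ almost everywhere on $(0,1)^\nu$.

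**Step 3: counting.** We claim that every critical subspace $F$ is the common zero set of some tests on a single path of the limit tree. There are at most $2^T$ paths, each with at most $2^T$ subsets of tests. So the claim gives the desired contradiction.

Choose $z^*\in F\cap U$ such that every test vanishing at $z^*$ vanishes on all of $F$. This is possible because there are finitely many tests. Call these tests *active*. They are linear forms in $\xi=(\ell_1(z),\dots,\ell_N(z))$. All other tests have constant sign near $z^*$.

If the claim fails, the active tests on each path have rank less than $N$. Near $z^*$, the indicator of reaching a given leaf is then either zero or the indicator of a cone in $\xi$-space that is invariant under a nonzero translation. Each monomial of $P$ of degree less than $N$ is also the indicator of such a cone. The monomial of degree $N$ is the indicator of the open positive orthant $O\subset\mathbb R^N$.

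Equate $P$ with the sum over the accepting leaves and solve for this last monomial. We obtain
$$\mathbf 1_O=\sum_{p=1}^R\psi_p,\qquad\psi_p(\xi+u_p)=\psi_p(\xi),\quad u_p\ne0,\tag{6}$$
where each $\psi_p$ is a multiple of the indicator of a cone. This holds almost everywhere near $0$, and hence almost everywhere on $\mathbb R^N$ by homogeneity.

Such an identity is impossible. This is familiar from the theory of polyhedral cones, and here is a direct proof. Choose $c\in O$ with $c\cdot u_p\neq0$ for all $p$, and replace $u_p$ by $-u_p$ where necessary so that $c\cdot u_p>0$. Apply to (6) all the commuting difference operators $\psi(\xi)\mapsto\psi(\xi)-\psi(\xi-u_p)$. The right side becomes zero. The left side becomes
$$\sum_{J\subseteq\{1,\dots,R\}}(-1)^{|J|}\,\mathbf 1_O\Big(\xi-\sum_{p\in J}u_p\Big).$$
On the nonempty open set $\{\xi\in O: c\cdot\xi<\min_pc\cdot u_p\}$ only $J=\emptyset$ contributes, so this sum equals $1$. This contradiction proves the claim. ∎

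### The instances for $k\ge2$

Put
$$\kappa=\lfloor k/2\rfloor,\qquad g=\lfloor n/(2\kappa)\rfloor,\qquad r=n-\kappa g\ge n/2 .$$
Use variables $d_{ij},\alpha_{jt},\beta_{jt}$ for $i\le r$, $j\le\kappa$ and $t\le g$. Define the order function
$$\Phi=\big[\text{there is an }i\text{ such that }d_{ij}\notin[\alpha_{jt},\beta_{jt})\text{ for all }j,t\big].$$

For each pair $(i,j)$, equate $d_{ij}$ with one of the $2g$ variables $\alpha_{jt},\beta_{jt}$. This gives $(2g)^{r\kappa}$ different subspaces of codimension $r\kappa$. In any one of them, take a point with $0<\alpha_{j1}<\beta_{j1}<\dots<\alpha_{jg}<\beta_{jg}<1$ for all $j$. Near it, almost everywhere,
$$\Phi=1-\prod_i\Big(1-\prod_j[\ell_{ij}>0]\Big),$$
where $\ell_{ij}$ is $\alpha_{jt}-d_{ij}$ or $d_{ij}-\beta_{jt}$, according to the variable chosen. This polynomial has degree $r\kappa$, so all these subspaces are critical.

Let $H\ge r$ be a power of two, and let all variables lie in $\{1,\dots,H-1\}$. Put
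$$p_i=(i-1)H^\kappa+\sum_jd_{ij}H^{j-1},$$
so that $0<p_1<\dots<p_r<H^{\kappa+1}$. Since $r\ge\lceil k/2\rceil=k-\kappa$, we can choose powers of two $H^{\kappa+1}\le A_1\le\dots\le A_r$ with exactly $k-\kappa$ distinct values. Impose the following remainder intervals:

- $[p_1,p_r]$ modulo $A_r$, and $[p_{i+1},A_i+p_i]$ modulo $A_i$ for each $i<r$. An integer in $[0,A_r)$ satisfies these constraints exactly when it is one of the $p_i$.
- $[\beta_{jt}H^{j-1},\,H^j+\alpha_{jt}H^{j-1}-1]$ modulo $H^j$, for each $j$ and $t$. This says that the $j$th base-$H$ digit is not in $[\alpha_{jt},\beta_{jt})$.

There are $n$ constraints and exactly $k$ distinct moduli. The instance is feasible exactly when $\Phi=1$. Its endpoints are affine in the variables, so a floor tree for FSC gives one of the same depth for $\Phi$.

By Proposition 7, for large $H$ this depth is at least $\frac12r\kappa\log(2g)$. We have $\kappa\ge k/3$ and $2g\ge\max\{2,n/k\}\ge\sqrt{2n/k}$. So the depth is at least $\frac1{24}nk\log(2n/k)$.

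### The instances for $k=1$

Use variables $\beta_1,\dots,\beta_{n-1}$ and $\alpha_2,\dots,\alpha_n$. Let $\Phi=1$ when the intervals $(-\infty,\beta_1)$, $[\alpha_t,\beta_t)$ for $1<t<n$, and $[\alpha_n,\infty)$ fail to cover $\mathbb R$. For variables in $\{1,\dots,H-1\}$, this is FSC with the single modulus $H$ and the remainder intervals $[\beta_t,H+\alpha_t-1]$, where $\alpha_1=0$ and $\beta_n=H$.

Take a permutation $\pi$ with $\pi(1)=1$ and $\pi(n)=n$, and consider the subspace given by $\beta_{\pi(t)}=\alpha_{\pi(t+1)}$ for all $t<n$. Near a point of $(0,1)^{2n-2}$ at which these common values increase strictly with $t$, almost everywhere,
$$\Phi=1-\prod_{t<n}[\beta_{\pi(t)}-\alpha_{\pi(t+1)}>0].$$
So there are at least $(n-2)!$ critical subspaces. For a large power of two $H$, the depth is at least $\frac12\log((n-2)!)=\Omega(n\log 2n)$. This completes the proof of Theorem 3. ∎

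## 6. One modulus outside the chain

**Proposition 8.** FSC is NP-hard even if all moduli but one form a divisibility chain and the remaining constraint is an ordinary congruence.

*Proof.* Take a Subset Sum instance with positive integers $u_1,\dots,u_h$ and target $0\le\tau\le U=\sum_iu_i$. The number $M=1+U\prod_iu_i$ exceeds $U$ and is coprime to every $u_i$.

Put $A_1=u_1$. For $i<h$ put $A_{i+1}=q_iA_i$, where $2\le q_i\le M+1$ and $q_iu_i\equiv u_{i+1}\pmod M$. Put $A_{h+1}=2MA_h$. These numbers are computable in polynomial time, and $A_i\equiv u_i\pmod M$ for $i\le h$.

Impose the harmonic constraints
$$s\equiv0\pmod{A_1},\qquad s\bmod A_{i+1}\in[0,2A_i-1]\quad(i\le h).$$
They say exactly that $s\equiv\sum_ix_iA_i\pmod{A_{h+1}}$ for some $x\in\{0,1\}^h$. Since $M\mid A_{h+1}$, such an $s$ satisfies $s\equiv\sum_ix_iu_i\pmod M$. As $M>U$, the additional constraint $s\equiv\tau\pmod M$ holds exactly when $\sum_ix_iu_i=\tau$. ∎
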